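\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\dd}{\,\mathrm{d}}

\title[A short proof of polynomial convergence]{A short proof of polynomial
convergence to equilibrium for particles sharing an energy tank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Young proved that a stochastic system of particles exchanging energy
with a common tank approaches equilibrium faster than $t^{-2+\gamma}$ for every
$\gamma>0$. We give a short, self-contained proof of their theorem, based on one
explicit Lyapunov function and an induction on time. The argument also removes
the $\gamma$: from every initial state, the total variation distance to
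equilibrium is of exact order $t^{-2}$.
\end{abstract}

\maketitle

A particle that interacts at a rate proportional to its speed is hard to bring
to equilibrium once it has become slow. Li and Young \cite{LY} quantified this
effect for finitely many particles that exchange energy through a tank. Their
model is a stochastic counterpart of the rotating-disk systems of
\cite{MLL,EY}, and their main theorem gives convergence in total variation at
rate $t^{-2+\gamma}$ for every $\gamma>0$. Li \cite{Li} later obtained
polynomial rates for a related chain coupled to heat baths. The purpose of this
paper is to prove the theorem of \cite{LY} in an elementary way.

The proof in \cite{LY} has three parts. The first is a drift inequality for a
family of Lyapunov functions with exponents tending to a critical value. It is
checked separately on three regions near the boundary of the state space, with
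further subcases. The second is a Doeblin condition, for which a scenario with
two rounds of interactions is outlined. The third converts these into a rate,
either through splitting, moments of passage times and renewal theory, or by
quoting the subgeometric Harris theorem in \cite[Theorem 4.1]{H}.

We keep this plan, which is due to Li and Young for this model, and simplify
each part. Our Lyapunov function contains a product of a tank term and a
particle term. With this choice the drift inequality follows from two
elementary integrals, valid on the whole state space, and one function serves
for all $\gamma$. The Doeblin condition needs only one round of interactions
and comes with an explicit density. The rate then follows by induction on time,
using Bernoulli's inequality. No passage times occur, and no result of
\cite{LY} or of the ergodic theory of Markov chains is assumed.

The proof shows that the laws started from two given states approach one
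another at least as fast as $t^{-5/2}$. Averaging one of the two states over
the equilibrium measure gives the rate $t^{-2}$, with no loss in the exponent.
To our knowledge this endpoint bound is new.

\medskip\noindent
{\it Related work on the method.} That a polynomial drift condition and a
Doeblin condition imply a polynomial rate is well known; see
\cite{JR,DFMS}, the coupling proofs in \cite{DMS,H,AFV}, and the semigroup
proof in \cite{CM}. We claim no novelty for the statement of this kind that we
use, Theorem \ref{harris}. The weight on pairs of states in its proof is the
one used by Hairer and Mattingly \cite{HM} in the geometric case; we have not
seen the concluding induction elsewhere. From \cite{LY} we take the ideas of
using negative powers of the energies, of letting a particle interact twice in
a row, and of testing sharpness on the set $\{x^1\lesssim t^{-2}\}$.

\medskip\noindent
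{\it Organization of this paper:} The model and the theorems are in Section 1,
the drift inequality is in Section 2, and the remaining steps are in Section 3.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Model and results}

\subsection{Description of the model} \

\medskip
There are $m\ge1$ particles, with energies $x^1,\dots,x^m$, and a tank with
energy $y$. Particle $i$ interacts with the tank at rate $\sqrt{x^i}$. The
interaction is
$$
(x^i,\,y)\ \longmapsto\ \big(y+(1-u^2)x^i,\ u^2x^i\big),
$$
where $u$ is uniform on $(0,1)$ and independent of the past. The other
particles are unaffected. The total energy $\bar E$ is conserved. Dividing all
energies by $\bar E$ and rescaling time by $\sqrt{\bar E}$ changes only the
constants in what follows, so we take $\bar E=1$. We thus have a Markov jump
process $\x_t$ on
$$
\mathbf\Delta=\Big\{\x=(x^1,\dots,x^m,y)\in(0,1)^{m+1}\ \Big|\
y+\textstyle\sum_i x^i=1\Big\},
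$$
with transition kernels $P^t$. Densities on $\mathbf\Delta$ are taken with
respect to $\mathrm{d}x^1\cdots\mathrm{d}x^m$.

It is easier to compute with the speeds $v_i=\sqrt{x^i}$ and $\omega=\sqrt y$,
all of which are less than $1$. Let $w=uv_i$ be the value of $\omega$ after
particle $i$ interacts, and let $\x^{i,w}$ be the resulting state. In that
state particle $i$ has speed $v_i'$, where
\begin{equation}\label{speed}
(v_i')^2\ =\ \omega^2+v_i^2-w^2\ \ge\ \omega^2+v_i(v_i-w).
\end{equation}
The generator is $\mathcal L=\sum_iJ_i-\Lambda$, where
$$
J_if(\x)=\int_0^{v_i}f(\x^{i,w})\dd w,\qquad \Lambda=\sum_{i=1}^m v_i .
$$
Since $\Lambda\le m$, the operator $Q=I+\mathcal L/m$ is a Markov kernel, and
\begin{equation}\label{series}
Q\ge \frac{J_i}{m},\qquad
P^t=e^{-mt}\sum_{n\ge0}\frac{(mt)^n}{n!}\,Q^n .
\end{equation}

We write $\|\cdot\|$ for the total variation norm, normalized so that mutually
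singular probability measures are at distance $2$. In estimates for the model,
$C$ denotes a constant that depends only on $m$ and may change from line to
line.

\subsection{Statement of results} \

\medskip
The numbering of Proposition 1 and Theorems 1--3 matches that of \cite{LY}. Put
$$
R(\x)=\max\big\{(x^1)^{-1/2},\dots,(x^m)^{-1/2},\,y^{-1/4}\big\}\ \ge\ 1 .
$$

\medskip\noindent
{\bf Proposition 1.} {\it The probability measure $\pi$ with density
proportional to $y^{-1/2}$ is invariant.}

\bigskip\noindent
{\bf Theorem 1 (Uniqueness).} {\it There is no other invariant probability
measure.}

\bigskip\noindent
{\bf Theorem 2 (Rate of convergence).} {\it For all $\x\in\mathbf\Delta$ and
$t>0$,}
$$
\|P^t(\x,\cdot)-\pi\|\ \le\ C\,R(\x)^2\,t^{-2}.
$$

\medskip
In particular $t^{2-\gamma}\|P^t(\x,\cdot)-\pi\|\to0$ for every $\gamma>0$,
which is Theorem 2 of \cite{LY}. Both theorems come from a bound for arbitrary
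initial laws. As in \cite{LY}, let $\mathcal M_\delta$ be the set of
probability measures on $\mathbf\Delta$ under which
$\sum_i(x^i)^{2\delta-1}+y^{\delta-1/2}$ is integrable.

\bigskip\noindent
{\bf Theorem 3 (Contraction).} {\it For all probability measures $\mu,\nu$ on
$\mathbf\Delta$ and all $t>0$,
\begin{equation}\label{main}
\|\mu P^t-\nu P^t\|\ \le\ C\int\min\{1,R/t\}^{5/2}\dd(\mu+\nu).
\end{equation}
Consequently, if $\gamma>0$ and $\mu,\nu\in\mathcal M_{\gamma/8}$, then}
$$
\lim_{t\to\infty}t^{2-\gamma}\,\|\mu P^t-\nu P^t\|=0 .
$$

\medskip
The second assertion is Theorem 3 of \cite{LY}. We also show that the rate in
Theorem 2 cannot be improved at any initial state.

\bigskip\noindent
{\bf Proposition 2 (Sharpness).} {\it For every $\x\in\mathbf\Delta$,}
$$
\liminf_{t\to\infty}\ t^2\,\|P^t(\x,\cdot)-\pi\|\ >\ 0 .
$$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Lyapunov function}

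Write $S_r=\sum_iv_i^{-r}$, and define
$$
H=\omega^{-1/2}S_1,\qquad V=S_{5/2}+5H .
$$
Both functions are at least $1$.

\begin{thm}\label{drift}
There is a constant $K=K(m)>0$ such that, on all of $\mathbf\Delta$,
$$
P^1V\ \le\ V-\frac1{10m}V^{3/5}+K .
$$
\end{thm}

Here is the reason for this choice. A particle of small speed $v$ interacts at
rate $v$, so it lowers $S_{5/2}$ at a rate of about
$v^{-3/2}=(v^{-5/2})^{3/5}$. On the other hand, interactions can create slow
particles. By \eqref{speed} this requires a nearly empty tank, and $H$ bounds
the resulting growth of $S_{5/2}$. But when the tank is nearly empty, the
particles hold almost all the energy, so the tank is refilled at a rate of
order one. Adding a multiple of $H$ therefore pays for this growth.

\begin{lem}\label{generator}
There is a constant $K=K(m)>0$ such that $\mathcal LV\le K-\frac15V^{3/5}$.
\end{lem}

\begin{proof}
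By \eqref{speed},
$$
\int_0^{v_i}(v_i')^{-5/2}\dd w\ \le\ \int_0^\infty(\omega^2+v_is)^{-5/4}\dd s
\ =\ 4\,\omega^{-1/2}v_i^{-1}.
$$
An interaction of particle $i$ changes only the $i$th term of $S_{5/2}$, so
\begin{equation}\label{LS}
\mathcal LS_{5/2}\ \le\ 4H-S_{3/2}.
\end{equation}
Using \eqref{speed} again, together with $v_i<1$,
\begin{align*}
J_iH&=\int_0^{v_i}w^{-1/2}\Big(\frac1{v_i'}+\sum_{j\ne i}\frac1{v_j}\Big)\dd w\\
&\le\frac1{\sqrt{v_i}}\int_0^{v_i}\frac{\mathrm{d}w}{\sqrt{w(v_i-w)}}
+2\sum_{j\ne i}\frac1{v_j}\ \le\ 4S_1 ,
\end{align*}
since the last integral equals $3.14\ldots<4$. Moreover
$\Lambda\ge\sum_iv_i^2=1-\omega^2$, so $\Lambda H\ge H-\omega^2H\ge H-S_1$.
Hence
\begin{equation}\label{LH}
\mathcal LH\ \le\ (4m+1)S_1-H .
\end{equation}
Choose $K$ so that $(20m+5)r\le\frac12r^{3/2}+K/m$ for all $r>0$. Then
\eqref{LS} and \eqref{LH} give
$$
\mathcal LV\ \le\ (20m+5)S_1-S_{3/2}-H\ \le\ K-\tfrac12S_{3/2}-H .
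$$
Finally $V^{3/5}\le S_{3/2}+5H$, because $r\mapsto r^{3/5}$ is subadditive and
$5H\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{drift}]
The lemma says that $QV\le V-\frac1{5m}V^{3/5}+\frac Km$. Iterating the weaker
bound $QV\le V+\frac Km$ gives $Q^{n-1}V\le V+\frac{(n-1)K}m$. Applying $Q$
once more, we get for $n\ge1$
$$
Q^nV\ \le\ QV+\frac{(n-1)K}m\ \le\ V-\frac1{5m}V^{3/5}+\frac{nK}m .
$$
Now average over $n$ as in \eqref{series} with $t=1$. The weights have mean
$m$, and those with $n\ge1$ add up to $1-e^{-m}>\frac12$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Completion of the proofs}

\subsection{Invariant measure and Doeblin condition} \

\medskip
In this subsection we use that an interaction of particle $i$ preserves
$s=x^i+y$.

\begin{proof}[Proof of Proposition 1]
Fix the energies $x^j$, $j\ne i$, and hence $s$. Since $x^i=s-\omega^2$, we
have $y^{-1/2}|\mathrm{d}x^i|=2\,|\mathrm{d}\omega|$. The measure
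$\pi(\mathrm{d}\x)J_i(\x,\mathrm{d}\x')$ is therefore a constant multiple of
$$
\mathbf 1_{\{\omega^2+w^2<s\}}\dd\omega\dd w\prod_{j\ne i}\mathrm{d}x^j
\qquad(\omega,w>0).
$$
This is symmetric in $\omega$ and $w$, so its two marginals agree:
$\pi J_i=v_i\pi$. Thus $\pi Q=\pi$, and $\pi P^t=\pi$ by \eqref{series}.
\end{proof}

\begin{pro}\label{doeblin}
Let $0<\epsilon<1/m$. If $x^i\ge\epsilon$ for all $i$, then
$$
P^1(\x,\mathrm{d}\z)\ \ge\ \frac{e^{-m}}{(2m)!}\,
\prod_{i=1}^m\frac{z^i}4\,\mathbf 1_{(0,\epsilon)}(z^i)\dd z^i .
$$
\end{pro}

\begin{proof}
Under $J_i$, the new energy $z=s-w^2$ of particle $i$ ranges over $(y,s)$, with
density $1/(2w)\ge\frac12$. Apply $J_i$ twice. Any $z\in(0,x^i)$ can be reached
through any intermediate energy $z'\in(s-z,s)$. Indeed, $z'>s-x^i=y$, so the
first step is possible. It leaves $s-z'<z$ in the tank, so the second step is
possible too. These values of $z'$ fill an interval of length $z$. Hence, under
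$J_i^2$, the energy of particle $i$ has density at least $z/4$ on $(0,x^i)$,
whatever the energy of the tank, and the other particles are unchanged. Apply
this to $i=1,\dots,m$ in turn, and note that by \eqref{series},
\[
P^1\ \ge\ \frac{e^{-m}m^{2m}}{(2m)!}\,Q^{2m}\ \ge\
\frac{e^{-m}}{(2m)!}\,J_1^2J_2^2\cdots J_m^2 . \qedhere
\]
\end{proof}

\subsection{A tool from probability} \

\medskip
The following is a polynomial form of Harris' theorem; see the introduction for
its history.

\begin{thm}\label{harris}
Let $\mathcal P$ be a Markov kernel on a standard Borel space, and let $V\ge1$
be a finite measurable function. Assume that
\begin{itemize}
\item[(i)] $\mathcal PV\le V-cV^{1-1/p}+K$ for some $p>1$, $c\in(0,1]$ and
$K>0$;
\item[(ii)] for each $M$ there are $\eta\in(0,1)$ and a probability measure
$\theta$ such that $\mathcal P(x,\cdot)\ge\eta\theta$ whenever $V(x)\le M$.
\end{itemize}
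Then there is a constant $C_0$ such that, for all $x,z$ and all $n\ge1$,
$$
\|\mathcal P^n(x,\cdot)-\mathcal P^n(z,\cdot)\|\ \le\
C_0\,\big(V(x)+V(z)\big)\,n^{-p}.
$$
\end{thm}

\begin{proof}
Let $\beta=1-1/p$. Define $M$ by $cM^\beta=4K$, take $\eta$ from (ii), and set
$$
A=2K/\eta,\qquad U(x,z)=V(x)+V(z),\qquad W=A+U .
$$
Below, $U$ and $W$ without arguments are evaluated at $(x,z)$.

\smallskip\noindent
{\it One step.} Let $X$ and $Z$ have laws $\mathcal P(x,\cdot)$ and
$\mathcal P(z,\cdot)$. If $U\le M$, then by (ii) we can couple them so that
$\mathbb P[X=Z]\ge\eta$. If $U>M$, take them independent. By (i) and the
inequality $V(x)^\beta+V(z)^\beta\ge U^\beta$,
$$
\mathbb E\big[W(X,Z)\mathbf 1_{X\ne Z}\big]\ \le\
W-cU^\beta+2K-A\,\mathbb P[X=Z].
$$
The term $2K$ is at most $A\,\mathbb P[X=Z]$ if $U\le M$, and at most
$\frac c2U^\beta$ if $U>M$. Since $W\le(1+A)U$, in both cases
\begin{equation}\label{onestep}
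\mathbb E\big[W(X,Z)\mathbf 1_{X\ne Z}\big]\ \le\ W\big(1-\kappa W^{-1/p}\big),
\qquad \kappa=\frac c{2(1+A)} .
\end{equation}

\smallskip\noindent
{\it Induction.} Fix a measurable function $f$ with values in $[0,1]$, and let
$d_n(x,z)=|\mathcal P^nf(x)-\mathcal P^nf(z)|$. With $b=p/\kappa>1$, we claim
that
\begin{equation}\label{claim}
d_n(x,z)\ \le\ (b/n)^p\,W(x,z)\qquad\text{for all $x,z$ and $n\ge1$}.
\end{equation}
If $n\le bW^{1/p}$, the right side is at least $1$ and there is nothing to
prove. This covers $n=1$. If $n>bW^{1/p}$, then $\kappa W^{-1/p}>p/n$. We have
$d_n(x,z)\le\mathbb E[d_{n-1}(X,Z)]$, and $d_{n-1}$ vanishes on the diagonal.
So the induction hypothesis and \eqref{onestep} give
$$
d_n(x,z)\ \le\ \Big(\frac b{n-1}\Big)^pW\Big(1-\frac pn\Big)\ \le\
\Big(\frac bn\Big)^pW,
$$
by Bernoulli's inequality $1-p/n\le(1-1/n)^p$. This proves \eqref{claim}.
Taking the supremum over $f$ gives the theorem, with $C_0=2b^p(1+A)$.
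\end{proof}

\subsection{Proofs of the theorems} \

\medskip
Throughout, $\Phi_t=\min\{1,R/t\}^{5/2}$.

\begin{proof}[Proof of Theorem 3]
We apply Theorem \ref{harris} to $\mathcal P=P^1$ with $p=5/2$. Condition (i)
is Theorem \ref{drift}. Condition (ii) follows from Proposition \ref{doeblin},
because $V\le M$ forces $x^i\ge M^{-4/5}$ for all $i$. Markov kernels do not
increase total variation, and $V\le mR^{5/2}+5mR^2\le6mR^{5/2}$. Taking
$n=\lfloor t\rfloor$, we obtain for $t\ge1$
$$
\|P^t(\x,\cdot)-P^t(\z,\cdot)\|\ \le\
C\big(R(\x)^{5/2}+R(\z)^{5/2}\big)\,t^{-5/2}.
$$
The left side is also at most $2$, and $\Phi_t=1$ for $t\le1$. So for all $t>0$
the left side is at most $C(\Phi_t(\x)+\Phi_t(\z))$. Integrating against
$\mu(\mathrm{d}\x)\,\nu(\mathrm{d}\z)$ gives \eqref{main}.

The second assertion is trivial for $\gamma>2$. For $\gamma\le2$, put
$q=2-\gamma/2$. Then $\Phi_t\le(R/t)^q$ and
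$$
R^q\ \le\ \sum_{i=1}^m(x^i)^{\gamma/4-1}+y^{\gamma/8-1/2}.
$$
The right side is the function that defines $\mathcal M_{\gamma/8}$. Hence
\eqref{main} gives $\|\mu P^t-\nu P^t\|=O(t^{-2+\gamma/2})$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
If $\mu$ is invariant, then $\|\mu-\pi\|\le C\int\Phi_t\dd(\mu+\pi)$ for every
$t$. The integral tends to $0$ as $t\to\infty$, by bounded convergence.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Under $\pi$, each $x^i$ has density $(m-\frac12)(1-x)^{m-3/2}$, and $y$ has
density proportional to $y^{-1/2}(1-y)^{m-1}$. Thus for $0<\epsilon<1$,
\begin{equation}\label{tails}
\epsilon/2\ \le\ \pi(x^i<\epsilon)\ \le\ m\epsilon,\qquad
\pi(y<\epsilon)\ \le\ C\sqrt\epsilon .
\end{equation}
It follows that $\pi(R>r)\le Cr^{-2}$ for all $r>0$, and therefore
$$
\int\Phi_t\dd\pi\ =\ \frac52\int_0^1s^{3/2}\,\pi(R>st)\dd s\ \le\
Ct^{-2}\int_0^1s^{-1/2}\dd s\ \le\ Ct^{-2}.
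$$
Now use \eqref{main} with $\mu=\delta_\x$ and $\nu=\pi$, noting that
$\Phi_t(\x)\le R(\x)^2t^{-2}$ and $R\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition 2]
Choose $r$ so that $D=\{R\le r\}$ has $\pi(D)\ge\frac12$, and let $\mu$ be
$\pi$ conditioned on $D$. For $t>r$, the set $B=\{x^1<(4t)^{-2}\}$ is disjoint
from $D$. Starting in $B$, the process can leave $B$ only when particle $1$
interacts, and the probability that this happens by time $t$ is at most
$\frac14$. By stationarity,
\begin{align*}
\mu P^t(B)\ &\le\ 2\,\mathbb P_\pi[\x_0\notin B,\ \x_t\in B]\\
&=\ 2\,\mathbb P_\pi[\x_0\in B,\ \x_t\notin B]\ \le\ \tfrac12\pi(B).
\end{align*}
Hence $\|\mu P^t-\pi\|\ge\pi(B)\ge\frac1{32}t^{-2}$, by \eqref{tails}. Since
$R$ is bounded on $D$, \eqref{main} gives
$\|P^t(\x,\cdot)-\mu P^t\|=O(t^{-5/2})$. The triangle inequality completes the
proof.
\end{proof}

\end{document}
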